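# Short proofs for Presburger arithmetic with power or powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Presburger arithmetic can be expanded by a predicate for the powers of 2, or by the function $x\mapsto 2^{|x|}$. Benedikt, Chistikov and Mansutti proved that the first expansion is decidable in 3EXPTIME and that the existential fragment of the second is in NEXPTIME. We give short, self-contained proofs of both results. For the predicate, we replace quantifier elimination by a back-and-forth argument. It shows that every quantifier may be restricted to integers which, after scaling, are sums of few signed powers of 2. The argument also gives a stronger bound: doubly exponential alternating time with linearly many alternations. This matches the lower bound for Presburger arithmetic and answers a question of the same authors. For the function, we condense the known elimination method into one lemma.

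## 1 Introduction

How hard is it to determine whether a first-order sentence is true in the integers? With both addition and multiplication, no algorithm exists. With addition and order alone we have *Presburger arithmetic* (PA), which is decidable [16] in triply exponential time [14]. Its exact complexity, found by Berman [5], is doubly exponential alternating time with polynomially many alternations.

Decidability survives the addition of a predicate for $\{1,2,4,\dots\}$. For the resulting theory, $\mathrm{PA}(2^{\mathbb N})$, it follows from Büchi's automata [6] and also from Semenov's quantifier elimination [17]. Neither method directly gives an elementary bound. Benedikt, Chistikov and Mansutti [2] obtained 3EXPTIME, which is still the bound quoted in recent work [13]. Their algorithm interleaves Presburger-style and Semenov-style elimination, and its analysis follows several parameters of the formula through both. They leave open whether the alternating upper bound for PA carries over.

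Adding the function $x\mapsto 2^{|x|}$ gives a more expressive theory, $\mathrm{PA}(\exp)$. It is decidable [18] but not elementary [8, 10]. Its existential fragment was placed in NEXPTIME in [2], by the same algorithm. Chistikov, Mansutti and Starchak [9] later obtained NP with a more elaborate elimination procedure.

In this paper we reprove both theorems of [2] from first principles. Our main contribution concerns $\mathrm{PA}(2^{\mathbb N})$, where the shorter proof also determines the exact complexity. To our knowledge, that bound is new. The proof rests on two ideas.

- We take the classical argument that bounds the quantifiers of PA and change how constants are measured. We count the signed powers of 2 needed to write a constant and ignore its magnitude. Every power of 2 is then a small constant, so the new predicate needs no separate treatment.
- There are now infinitely many small terms, but we never count them. We need only that their roots have a common denominator, so that every integer has a nearest root below it.

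As a result we do not need the leading-digit function, the eight-way case split, or the bounds on the number of homogeneous terms that drive the analysis in [2].

Several ingredients are borrowed. Bounding quantifiers by back-and-forth relations is the method of Ferrante and Rackoff [12], and moving a witness towards a root is Cooper's [11]. Trading unrestricted quantifiers for quantifiers over a predicate is known, for finite relations, as *restricted quantifier collapse* [15, 4, 1]; see [3] for an overview. Section 4 can be read as a quantitative version for one infinite predicate. The use of large gaps between exponents goes back to Semenov [17, 18]. The plan of first reaching a sentence about powers alone, and then reasoning about their exponents, is from [2].

For existential $\mathrm{PA}(\exp)$ we claim only a shorter presentation. We use the same dichotomy as [18, 2], fix the order of the variables in advance as in [9], and keep only what NEXPTIME requires.

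## 2 Preliminaries

The set $\mathbb N$ contains $0$, the interval $[m,n]$ consists of integers, and logarithms are binary. The *sign* $\operatorname{sgn}$ of a number is $-1$, $0$ or $1$. Congruences between tuples are read coordinatewise.

**Terms and formulae.** As in [2], a *term* is an expression
$$t=\sum_i \gamma_i\,2^{|x_i|}+\sum_i\alpha_i x_i+s$$
with integer coefficients and an integer *constant* $s$. It is *linear* if all $\gamma_i$ are zero. We put $\|t\|_1=\sum_i|\gamma_i|+\sum_i|\alpha_i|+|s|$.

Formulae of $\mathrm{PA}(\exp)$ are built with $\lnot$, $\land$ and quantifiers over $\mathbb Z$ from inequalities $t<0$ and divisibility constraints $q\mid t$. The positive integer $q$ is called a *modulus*. Formulae of $\mathrm{PA}(2^{\mathbb N})$ have linear terms only, but may also contain atoms $P(t)$, meaning that $t$ is a power of 2. We use $\to$, $=$ and $\ge$ as abbreviations.

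**Parameters of formulae.** Input sentences are taken in prenex form, which can be computed in polynomial time. Numbers are written in binary. Thus, in a formula of length $n$, every term has $\|t\|_1<2^n$ and the product of all moduli is less than $2^n$.

**Complexity classes.** The class $\mathrm{2AEXP}_{\mathrm{pol}}$ consists of the problems solved by alternating Turing machines in doubly exponential time with polynomially many alternations. Alternating time is contained in deterministic space [7], so
$$\mathrm{2AEXP}_{\mathrm{pol}}\subseteq \mathrm{2EXPSPACE}\subseteq\mathrm{3EXPTIME}.$$

## 3 Summary of main results

We prove the following two theorems. The first theorem, and the first sentence of the second, are the main results of [2].

**Theorem 1.** *Truth of existential $\mathrm{PA}(\exp)$ sentences is decidable in NEXPTIME.*

**Theorem 2.** *Truth of $\mathrm{PA}(2^{\mathbb N})$ sentences is decidable in 3EXPTIME. More precisely, an alternating Turing machine decides prenex sentences of length $n$ in time $2^{2^{O(n)}}$ with $O(n)$ alternations.*

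Already PA is hard for $\mathrm{2AEXP}_{\mathrm{pol}}$ under polynomial-time reductions [5]. Hence Theorem 2 is tight.

**Corollary 3.** *The theory $\mathrm{PA}(2^{\mathbb N})$ is complete for $\mathrm{2AEXP}_{\mathrm{pol}}$. In particular, it is in 2EXPSPACE.*

The proof of Theorem 2 passes through one intermediate fragment. A sentence is *pure* if its variables range over $\mathbb N$ and its atoms are inequalities and divisibility constraints on terms of the form $\gamma_0+\sum_j\gamma_j2^{e_j}$.

## 4 The core argument

**Overall organization.** We show that the quantifiers of a $\mathrm{PA}(2^{\mathbb N})$ sentence can be restricted to integers with short descriptions as sums of powers. Section 5 then substitutes these descriptions to obtain a pure sentence.

For an example, fix $a$ and consider the property "$3x-a$ is not a sum of two powers of 2". As $x$ varies, its truth value can change only at the points $(a+2^e+2^f)/3$. There are infinitely many such points, but they all lie in $\frac13\mathbb Z$. A large witness can therefore be moved down until it is just above one of them. It then satisfies $3x=a+2^e+2^f+d$ with $1\le d\le 3$. If $a$ is a sum of few signed powers, so is $3x$.

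**Tools.** We use two standard facts, both proved in Appendix A. The first is the principle behind the method of [12].

**Lemma 4.** *Let $\Phi=Q_1x_1\dots Q_rx_r\,\psi$ be a sentence whose variables range over a set $U$. Let $X_1,\dots,X_r\subseteq U$, and let $\simeq_i$ be an equivalence relation on $U^i$ for each $i\in[0,r]$. Assume that:*

*(i) $\psi$ has the same truth value on $\simeq_r$-equivalent tuples;*

*(ii) for $i\in[1,r]$, if $\mathbf a\simeq_{i-1}\mathbf b$ and $x\in U$, then $(\mathbf a,x)\simeq_i(\mathbf b,y)$ for some $y\in U$; moreover, $y$ can be chosen in $X_i$ if $\mathbf b\in X_1\times\dots\times X_{i-1}$.*

*Then $\Phi$ is equivalent to $Q_1x_1{\in}X_1\dots Q_rx_r{\in}X_r\ \psi$.*

The second is Cooper's observation [11]. We will need it for infinite sets $B$.

**Lemma 5.** *Let $B$ be a set of rationals with a common denominator, let $M$ be a positive integer, and let $x$ be an integer that is at least as large as some element of $B$. Then there are $\beta\in B$ and an integer $x'$ such that*
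$$\beta\le x'\le\beta+M,\qquad x'\equiv x \pmod M,\qquad \operatorname{sgn}(x'-\beta')=\operatorname{sgn}(x-\beta')\ \text{ for all }\beta'\in B.$$

**Measuring constants by weight.**

**Definition 6.** The *weight* $w(s)$ of an integer $s$ is the least $m\ge 0$ such that
$$s=\sum_{j=1}^m\bigl(2^{e_j}-2^{f_j}\bigr)\quad\text{for some }e_j,f_j\in\mathbb N.$$
The weight of a linear term $t=\sum_i\alpha_ix_i+s$ is $w(t)=\sum_i|\alpha_i|+w(s)$. For $\mathbf a,\mathbf b\in\mathbb Z^k$, we write $\mathbf a\approx_N\mathbf b$ if $\mathbf a\equiv\mathbf b\pmod{N!}$ and every linear term of weight at most $N$ has the same sign at $\mathbf a$ and at $\mathbf b$.

Since $2^e=2^{e+1}-2^e$, we have $w(\pm2^e)=1$. Weight is subadditive and invariant under negation. Hence $w(ct)\le|c|\,w(t)$ and $w(t)\le\|t\|_1$ for linear terms $t$ and integers $c$. For integers $s$ we also have $w(2^es)\le w(s)$. Expanding $c$ in binary therefore gives
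$$w(cs)\le k\cdot w(s)\qquad\text{for all integers $s$ and $c$ with }|c|<2^k. \tag{1}$$

The next lemma is the heart of the proof.

**Lemma 7.** *Let $N\ge2$, let $\mathbf a\approx_{N^4}\mathbf b$, and let $x\in\mathbb Z$. There is $y\in\mathbb Z$ with $(\mathbf a,x)\approx_N(\mathbf b,y)$ such that $cy=t(\mathbf b)$ for some $c\in[1,N]$ and some linear term $t$ of weight at most $N^3$.*

*Proof.* We first move $x$ close to a root. Let
$$B=\{\,u(\mathbf a)/c\ :\ u\text{ linear},\ w(u)\le N,\ c\in[1,N]\,\}.$$
This set has common denominator $N!$ and contains every $-2^e$, so Lemma 5 applies with $M=N!$. It gives an integer $x'\equiv x\pmod{N!}$ that compares with each element of $B$ as $x$ does, and that satisfies
$$cx'=u(\mathbf a)+d,\qquad\text{where } w(u)\le N,\quad c\in[1,N],\quad d\in[0,c\cdot N!].$$
Consider a term $\alpha z+v$ of weight at most $N$, where $z$ is the new variable and $v$ does not contain $z$. If $\alpha\neq0$, its value at $(\mathbf a,z)$ is $\alpha(z-\beta)$ with $\beta=-v(\mathbf a)/\alpha\in B$. If $\alpha=0$, its value does not depend on $z$. Hence $(\mathbf a,x)\approx_N(\mathbf a,x')$.

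We now copy the description of $x'$ from $\mathbf a$ to $\mathbf b$. Put $t=u+d$ and $y=t(\mathbf b)/c$. Since $d\le N\cdot N!\le N^N<2^{N^2}$, inequality (1) gives $w(t)\le N+N^2\le N^3$.

The number $c\cdot N!$ divides $(N!)^2$, hence $(2N)!$, hence $(N^4)!$. So $t(\mathbf b)\equiv t(\mathbf a)=cx'\pmod{c\cdot N!}$. Thus $y$ is an integer and $y\equiv x'\pmod{N!}$.

Finally, take $\alpha z+v$ as above. Its values at $(\mathbf a,x')$ and $(\mathbf b,y)$, multiplied by $c$, are the values of $\alpha t+cv$ at $\mathbf a$ and $\mathbf b$. These have the same sign, because
$$w(\alpha t+cv)\le|\alpha|N^3+N\,w(v)\le N^4.$$
Hence $(\mathbf a,x')\approx_N(\mathbf b,y)$. ∎

**Restricting the quantifiers.** Each use of Lemma 7 divides by a small number $c$. Scaling by a factorial absorbs these divisions.

**Proposition 8.** *Let $\Phi=Q_1x_1\dots Q_rx_r\,\psi$ be a prenex $\mathrm{PA}(2^{\mathbb N})$ sentence of length $n$. Put*
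$$N=2^{n\cdot4^r},\qquad D=N!,\qquad X_i=\{x\in\mathbb Z: w(D^ix)\le N^{3i}\}.$$
*Then $\Phi$ is equivalent to $Q_1x_1{\in}X_1\dots Q_rx_r{\in}X_r\ \psi$.*

*Proof.* Let $N_i=2^{n\cdot 4^{r-i}}$, so that $N_0=N$, $N_{i-1}=N_i^4$ and $N_r=2^n$. We apply Lemma 4 to the relations $\approx_{N_i}$.

For (i), all moduli in $\psi$ and the weights of all its terms are less than $N_r$. So $\approx_{N_r}$ preserves its inequalities and divisibility constraints. An atom $P(t)$ holds exactly when one of the terms $t-2^e$, $e\in\mathbb N$, vanishes. Each of these has weight at most $N_r$, so $P(t)$ is preserved too.

For (ii), Lemma 7 supplies $y$, with $cy=t(\mathbf b)$, $c\le N$ and $w(t)\le N_i^3\le N$. Suppose that $b_j\in X_j$ for all $j<i$, and let $s$ be the constant of $t$. Since $D<2^{N^2}$, inequality (1) shows that multiplying an integer by $D$ or by $D/c$ multiplies its weight by at most $N^2$. Therefore
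$$w(D^{i-1}b_j)\le N^{2(i-1-j)}N^{3j}\le N^{3(i-1)}\qquad\text{and}\qquad w(D^{i-1}s)\le N^{3(i-1)}w(s).$$
Adding up gives $w(D^{i-1}t(\mathbf b))\le N^{3(i-1)}w(t)\le N^{3i-2}$. As $D^iy=(D/c)\cdot D^{i-1}t(\mathbf b)$, we conclude that $y\in X_i$. ∎

## 5 Decision procedures and their complexity

We now derive the two theorems. Each needs one further statement, proved in Appendix B.

### Theorem 1: existential $\mathrm{PA}(\exp)$ in NEXPTIME

A *system* in $x_1,\dots,x_k$ is a finite set of constraints $t\ge0$ and $q\mid t$. A *solution* is a tuple of integers with $0\le x_1\le\dots\le x_k$ that satisfies them all. The *height* of a system is the least integer $H\ge2$ that bounds both the least common multiple of its moduli and $\|t\|_1$ for each of its terms.

The largest variable of a system is easy to remove. If it is close to the second largest, we substitute for it. Otherwise its power dominates every term in which that power appears, and only linear occurrences remain to be handled.

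**Lemma 9.** *There is a nondeterministic polynomial-time algorithm that takes a system with $k\ge1$ variables, $m$ constraints and height $H$. Each branch either rejects or outputs a system with $k-1$ variables, at most $m+3$ constraints and height at most $H^{12}$. The input has a solution if and only if some output does.*

*Proof of Theorem 1.* Let $\exists x_1\dots\exists x_k\,\psi$ have length $n$, with $\psi$ quantifier-free. Guess which variables are negative and replace each such $x_i$ by $-x_i$. Guess the order of the variables and rename them so that $0\le x_1\le\dots\le x_k$.

Next guess the truth value of each inequality of $\psi$, and the residue of $t$ modulo $q$ for each atom $q\mid t$. Reject unless these guesses make $\psi$ true. The guesses form a system with at most $n$ constraints and height at most $2^{n+1}$.

Apply Lemma 9 a total of $k\le n$ times and evaluate the resulting variable-free system. Every intermediate system has at most $4n$ constraints, and its numbers have $O(12^n n)$ bits. So each branch takes time $2^{O(n)}$. ∎

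### Theorem 2: $\mathrm{PA}(2^{\mathbb N})$ in doubly exponential alternating time

The atoms of a pure sentence depend only on the order of the exponents, their small differences and their residues. It therefore suffices to try exponents of polynomial bit length. This is the counterpart of the observation in [2] that integer octagon arithmetic is in PSPACE.

**Proposition 10.** *An alternating Turing machine decides pure prenex sentences in polynomial time, with at most one alternation per quantifier block.*

*Proof of Theorem 2.* We keep the notation of Proposition 8. For $i\in[1,r]$, take fresh variables over $\mathbb N$ and form the term
$$\sigma_i=\sum_{j=1}^{N^{3i}}\bigl(2^{e_{ij}}-2^{f_{ij}}\bigr).$$
Summands may be zero, so the values of $\sigma_i$ are exactly the integers of weight at most $N^{3i}$. Hence $X_i$ is the set of integer values of $\sigma_i/D^i$.

For a term $t=\sum_i\alpha_ix_i+s$, put $t^*=\sum_i\alpha_iD^{r-i}\sigma_i+D^rs$. This equals $D^rt$ when $x_i=\sigma_i/D^i$ for all $i$. Rewrite the restricted sentence of Proposition 8 as follows:
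$$\begin{aligned}
\exists x_i{\in}X_i\ \varphi\ &\mapsto\ \exists\mathbf e_i\mathbf f_i\,(D^i\mid\sigma_i\ \land\ \varphi),\\
\forall x_i{\in}X_i\ \varphi\ &\mapsto\ \forall\mathbf e_i\mathbf f_i\,(D^i\mid\sigma_i\ \to\ \varphi),\\
t<0\ &\mapsto\ t^*<0,\\
q\mid t\ &\mapsto\ qD^r\mid t^*,\\
P(t)\ &\mapsto\ \exists e\,(t^*=D^r2^e).
\end{aligned}$$
The result is a pure sentence equivalent to $\Phi$. Its prenex form has $O(n)$ quantifier blocks: at most one for each $x_i$ and one for each occurrence of $P$. It has $O(n)$ atoms and at most $2rN^{3r}+n$ variables, and its numbers have $O(rN^2+n)$ bits.

Since $r\le n$ and $N=2^{n\cdot4^r}$, this sentence can be written down in time $2^{2^{O(n)}}$. Proposition 10 gives the alternating bound, and 3EXPTIME follows. ∎

## 6 Conclusion

A predicate for the powers of 2 does not raise the complexity of Presburger arithmetic. Once constants are measured by weight, the classical argument for PA proves this. We mention three directions that the present proofs do not cover.

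**Other predicates.** Lemma 7 uses little about the powers of 2, and their rapid growth matters only in Proposition 10. For which of Semenov's sparse predicates [17] does Corollary 3 remain true?

**Open formulae.** The algorithm of [2] also simplifies formulae with free variables and decides all of $\mathrm{PA}(\exp)$. We have treated only the two decision problems in its main theorems.

**The NP bound.** Each use of Lemma 9 may multiply bit lengths by a constant, so our proof does not recover the NP bound of [9]. A comparably short proof of that bound would be of interest.

## A Proofs of the tools from Section 4

*Proof of Lemma 4.* Let $\Phi_i$ and $\Phi_i'$ be obtained from $\Phi$ and from its restricted version by deleting the first $i$ quantifiers. We show by downward induction on $i$ that $\Phi_i(\mathbf a)\iff\Phi'_i(\mathbf b)$ whenever $\mathbf a\simeq_i\mathbf b$ and $\mathbf b\in X_1\times\dots\times X_i$. The case $i=r$ is (i), and the case $i=0$ is the lemma.

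Let $\mathbf a\simeq_{i-1}\mathbf b$ with $\mathbf b\in X_1\times\dots\times X_{i-1}$. By (ii), every $x\in U$ has a partner $y\in X_i$ with $(\mathbf a,x)\simeq_i(\mathbf b,y)$. By (ii) with $\mathbf a$ and $\mathbf b$ exchanged, every $y\in X_i$ has such a partner $x\in U$. By the induction hypothesis, $\Phi_i(\mathbf a,\cdot)$ takes the same set of truth values on $U$ as $\Phi'_i(\mathbf b,\cdot)$ takes on $X_i$. This proves the claim for $i-1$, whichever quantifier $Q_i$ is. ∎

*Proof of Lemma 5.* Because of the common denominator, there is a greatest $\beta\in B$ with $\beta\le x$. If $\beta=x$, take $x'=x$. Otherwise let $x'$ be the least integer greater than $\beta$ that is congruent to $x$ modulo $M$. Then $x'\le\beta+M$ and $\beta<x'\le x$. Every element of $B$ is at most $\beta$ or greater than $x$, so it compares in the same way with $x$ and with $x'$. ∎

## B Proofs deferred from Section 5

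Both proofs use the periodicity of powers. For every $M\ge1$ there is $L\in[1,M]$ such that
$$2^{e+L}\equiv2^e\pmod M\qquad\text{for all integers }e\ge\log M. \tag{2}$$
Indeed, take for $L$ the multiplicative order of 2 modulo the odd part of $M$.

### B.1 Proof of Lemma 9

Write $x=x_k$ and $y=x_{k-1}$, where $y$ is the constant $0$ if $k=1$. Let $M\le H$ be the least common multiple of the moduli. Let $g$ be twice the bit length of $H$. Then $4\le g\le2H$ and $H<2^{g/2}\le 2H$. The algorithm guesses which of the following two cases holds.

**Case 1: $x-y<g$.** Guess $j\in[0,g-1]$, replace $2^x$ by $2^j2^y$ and $x$ by $y+j$, and output the result. Its solutions correspond to the solutions of the input with $x=y+j$. Its height is at most $2^gH\le4H^3\le H^{12}$.

**Case 2: $x-y\ge g$.** We first remove $2^x$. Since $x\ge g\ge4$, we have
$$2^x\ge2^g2^y>H\,2^y\qquad\text{and}\qquad 2^x=2^{x/2}2^{x/2}>Hx.$$
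In any term, the summands not involving $2^x$ total at most $H\max(2^y,x)$ in absolute value. So a term containing $2^x$ has the sign of the coefficient of $2^x$. Reject if this coefficient is negative in some inequality. Otherwise delete all inequalities containing $2^x$.

Guess $L\in[1,M]$ and check by repeated squaring that $2^{g+L}\equiv2^g\pmod M$. By (2), some guess passes. Guess $\rho\in[0,L-1]$ and add the constraints
$$x-y-g\ge0\qquad\text{and}\qquad L\mid x-g-\rho.$$
They imply $2^x\equiv2^{g+\rho}\pmod M$, so replace $2^x$ by the number $2^{g+\rho}\bmod M$ in all divisibility constraints. Call the resulting system $S$. The solutions of the input with $x-y\ge g$ are exactly the solutions of the possible systems $S$. In $S$ the variable $x$ occurs only linearly, and the height is at most $\max(H^2,3H)\le H_1:=H^3$.

We now remove $x$. Let $M_1$ be the least common multiple of the moduli of $S$. Each inequality of $S$ containing $x$ has the form $\pm(cx-u)\ge0$, where $c\ge1$ and $u$ does not contain $x$. Guess one of them and guess $d\in[0,cM_1]$. Substitute $(u+d)/c$ for $x$: replace every term $\alpha x+v$ by $\alpha(u+d)+cv$, multiply every modulus by $c$, and add $c\mid u+d$. Output this system.

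Every solution of the output extends to a solution of $S$ by $x=(u+d)/c$. The required order $y\le x$ follows from $x-y-g\ge0$.

Conversely, take a solution of $S$, and let $B$ be the finite set of values of all the fractions $u/c$ at this solution. It contains $y+g\le x$. Lemma 5, with modulus $M_1$, gives a value $x'$ that can replace $x$ in the solution. This value equals $(u+d)/c$ for one of the possible guesses, so the corresponding output has a solution.

We have added three constraints. Since $c\le H_1$ and $\|u+d\|_1\le H_1+H_1^2\le H_1^3$, every output term has 1-norm at most $H_1^4$. All output moduli divide $cM_1\le H_1^2$. So the height is at most $H_1^4=H^{12}$. All guesses have $O(\log H)$ bits, apart from the choice of an inequality, and every step takes polynomial time. ∎

### B.2 Proof of Proposition 10

We first show that the exact size of a large gap between exponents does not affect signs.

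**Lemma 11.** *Fix integers $\gamma_0,\dots,\gamma_m$ and $g\ge1$ with $\sum_j|\gamma_j|<2^g$. For natural numbers $e_0\le\dots\le e_m$, the sign of $\sum_j\gamma_j2^{e_j}$ depends only on the truncated gaps $\min(e_j-e_{j-1},g)$, $j\in[1,m]$.*

*Proof.* Cut the sum at every gap of size at least $g$. A piece that starts at index $j$ equals $C\cdot2^{e_j}$, for an integer $C$ determined by the truncated gaps. If every piece has $C=0$, the sum is zero. Otherwise consider the last piece with $C\ne0$. Its absolute value is at least $2^{e_j}$, while all earlier summands total at most $\sum_i|\gamma_i|\,2^{e_j-g}<2^{e_j}$ in absolute value. So the sum has the sign of $C$. ∎

Let $Q_1e_1\dots Q_me_m\,\theta$ be a pure prenex sentence of length $\ell$. Let $M<2^\ell$ be the product of its moduli, and take $L\le M$ from (2).

For $\mathbf e,\mathbf f\in\mathbb N^k$, put $e_0=f_0=0$. Write $\mathbf e\sim_T\mathbf f$ if $\mathbf e\equiv\mathbf f\pmod L$ and
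$$\operatorname{sgn}(e_i-e_j-d)=\operatorname{sgn}(f_i-f_j-d)\qquad\text{for all }i,j\in[0,k]\text{ and }d\in[-T,T].$$
Put $T_k=3^{m-k}2^\ell$. We apply Lemma 4 to the relations $\sim_{T_k}$ and the sets $X_k=[0,kT_0]$.

**Condition (i).** Let $\mathbf e\sim_{T_m}\mathbf f$. Since $T_m\ge\ell$, the tuples $(e_0,\dots,e_m)$ and $(f_0,\dots,f_m)$ are ordered in the same way and have the same gaps after truncation at $\ell$. Regard the constant of a term as the coefficient of $2^{e_0}$. By Lemma 11, each term of $\theta$ has the same sign at $\mathbf e$ and at $\mathbf f$.

Also, for each $j$, either $e_j=f_j$, or both exceed $\ell$ and are congruent modulo $L$. By (2), $2^{e_j}\equiv2^{f_j}\pmod M$. So the divisibility constraints are preserved as well.

**Condition (ii).** Put $T=T_k$. Let $\mathbf e\sim_{3T}\mathbf f$ in $\mathbb N^{k-1}$, and let $x\in\mathbb N$. Apply Lemma 5 with modulus $L$ to the set
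$$B=\{e_j+d: j\in[0,k-1],\ d\in[-T,T]\},$$
which contains $0$. We obtain $x'\in\mathbb N$ with $(\mathbf e,x)\sim_T(\mathbf e,x')$ and $x'=e_j+\delta$ for some $j$, where $|\delta|\le T+L\le2T$.

Put $y=f_j+\delta$, so that $y\equiv x'\pmod L$. For $i\in[0,k-1]$ and $|d|\le T$, the numbers
$$x'-e_i-d=e_j-e_i-(d-\delta)\qquad\text{and}\qquad y-f_i-d=f_j-f_i-(d-\delta)$$
have the same sign, because $|d-\delta|\le3T$. Taking $i=d=0$ shows that $y\ge0$. Hence $(\mathbf e,x')\sim_T(\mathbf f,y)$. If $\mathbf f\in X_1\times\dots\times X_{k-1}$, then $y\le(k-1)T_0+2T\le kT_0$, so $y\in X_k$.

**The machine.** By Lemma 4, each $e_k$ may be restricted to $[0,kT_0]$. These numbers have $O(\ell)$ bits, since $m\le\ell$. The machine chooses them in turn, existentially or universally as the prefix dictates.

It then evaluates $\theta$ in deterministic polynomial time. For divisibility constraints it uses repeated squaring. For inequalities it sorts $e_0,\dots,e_m$ and shrinks every gap larger than $\ell$ to $\ell$. By Lemma 11 this changes no sign. All exponents are now at most $m\ell$, so the terms can be computed directly. ∎
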